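\documentclass{amsart}
\usepackage{amssymb}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{\underline{rk}}
\DeclareMathOperator{\ark}{\widetilde{rk}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Matrix multiplication with arbitrary weights or general forms]{Bounds on complexity of matrix multiplication with arbitrary weights or general linear forms}
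\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every tensor with the support of matrix multiplication is asymptotically at least as hard as matrix multiplication. Hence the support rank exponent of Cohn and Umans equals $\omega$. This follows from a strengthening of the laser method for tensors whose blocks are indexed by triangles. We also prove a cubic lower bound for border rank decompositions of matrix multiplication in which the linear forms in one of the inputs are nearly orthogonal, and an almost cubic bound when they are very general. Finally, we confirm a conjecture of Homs, Jelisiejew, Micha{\l}ek and Seynnaeve on border Waring rank. The bounds $2\le\omega\le 9/4$ are not improved.
\end{abstract}

\maketitle

\section{Introduction}

The exponent $\omega$ is the infimum of the numbers $\tau$ for which the matrix multiplication tensor $\MM{n,n,n}$ has rank $O(n^\tau)$. For more than thirty years, all improvements of the upper bound came from Strassen's laser method \cite{Str87} applied to the Coppersmith--Winograd tensors \cite{CW}. Homs, Jelisiejew, Micha{\l}ek and Seynnaeve \cite{HJMS} proposed other starting tensors, and observed that the laser method can miss much of the value of a tensor when its blocks fit together into larger matrix products. Recently OpenAI proved $\omega\le 9/4$ \cite{OAI}, using a new degeneration which separates blocks that share one tensor factor. Expositions and extensions are given in \cite{AvdBZ,DLSW,Li,Uzn}. Lower bounds remain quadratic: Landsberg and Micha{\l}ek proved that the border rank of $\MM{n,n,n}$ is at least $2n^2-\lceil\log_2 n\rceil-1$ \cite{LM}, and rank methods cannot go beyond $O(n^2)$ \cite{EGOW}.

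The main open question is whether $\omega$ is $2$, $9/4$, or in between. We do not answer it, and we prove neither $\omega<9/4$ nor $\omega>2$. We do determine the exponent in two variants of the problem, one a relaxation and one a restriction.

In the relaxation, the nonzero coefficients of $\MM{n,n,n}$ may be replaced by arbitrary nonzero numbers. Cohn and Umans \cite{CU} introduced the resulting exponent $\omega_s\le\omega$. It suffices for Boolean matrix multiplication, and it is the quantity bounded by their approach through coherent configurations. They proved $\omega\le(3\omega_s-2)/2$, which leaves room for $\omega_s<\omega$. We show that $\omega_s=\omega$ (Theorem~\ref{thm:support}), and that omitting terms at random, as proposed by Karppa and Kaski \cite{KK}, does not lower the exponent either. Both statements come from one inequality for tensors whose blocks are indexed by triangles. For these tensors it adds a nonnegative term to the estimate of the laser method. The underlying degeneration is that of \cite{OAI}. We combine it with random colourings, so that its cost depends on the degrees of the support rather than on the number of blocks, and apply it to the three factors in turn.

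In the restriction, the linear forms applied to the first matrix come from a prescribed set. They may be repeated, and nothing is assumed about the other two factors. If the prescribed forms have pairwise normalized inner products at most $1/n$, then at least $n^3/16$ multiplications are needed, even in the sense of border rank (Theorem~\ref{thm:cubic}). For $K$ very general forms the bound is $n^3/(32\sqrt{\log K})$. Unlike in Raz's $\Omega(n^2\log n)$ bound \cite{Raz}, coefficients are unbounded, so arbitrarily large terms may cancel. We exclude this by rescaling a small part of the space. The argument is modelled on Forster's transform \cite{For} and on rank bounds for design matrices \cite{BDWY,DGOS}.

Finally, we give a short proof that the highest weight vector $T_{HW,m}$ of \cite{HJMS} has border Waring rank $3m+5$. This was conjectured there and verified for $m\le1$.

\section{Preliminaries}

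We work with tensors in $U\ot V\ot W$, where $U,V,W$ are finite-dimensional complex vector spaces. Logarithms are natural and $[m]=\{1,\dots,m\}$. As in \cite{HJMS}, we write $\bt$ for the Kronecker product, $T\ge S$ for restriction and $T\trianglerighteq S$ for degeneration. The \emph{symmetrization} $\tilde T$ is the Kronecker product of the three cyclic permutations of $T$. Rank and border rank are denoted by $\rk$ and $\brk$, and the \emph{asymptotic rank} is $\ark(T)=\lim_N\rk(T^{\bt N})^{1/N}$. We put
\[
\langle m\rangle=\sum_{u\in[m]}e_u\ot e_u\ot e_u,\qquad
\MM{a,b,c}=\sum_{i\in[a],\,j\in[b],\,k\in[c]}e_{ij}\ot e_{jk}\ot e_{ki}.
\]
The \emph{value} $V_\omega(T)$ is the supremum of $\big(\sum_i(a_ib_ic_i)^{\omega/3}\big)^{1/N}$ over all $N$ and all degenerations $T^{\bt N}\trianglerighteq\bigoplus_i\MM{a_i,b_i,c_i}$.

\begin{defi}
A \emph{spectral point} is a function $\lambda$ from tensors to nonnegative real numbers which is additive under $\oplus$, multiplicative under $\bt$, monotone under restriction, and satisfies $\lambda(\langle1\rangle)=1$. We write $T\gtrsim S$ if $\langle 2^{o(N)}\rangle\bt T^{\bt N}\ge S^{\bt N}$.
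\end{defi}

\begin{thm}[Strassen \cite{Str88}]\label{thm:spectrum}
We have $T\gtrsim S$ if and only if $\lambda(T)\ge\lambda(S)$ for all spectral points $\lambda$. Spectral points are monotone under degeneration, and $\max_\lambda\lambda(T)=\ark(T)\le\brk(T)$. Every spectral point has exponents $p_1,p_2,p_3\in[0,1]$ with
\[
\lambda(\MM{a,b,c})=c^{p_1}a^{p_2}b^{p_3},
\]
and the maximum of $p_1+p_2+p_3$ is $\omega$.
\end{thm}

\begin{rem}\label{rem:cyclic}
Fix a spectral point $\lambda$ with $p_1+p_2+p_3=\omega$. Permuting the factors cyclically gives spectral points $\lambda',\lambda''$ with cyclically permuted exponents. For every $T$ we have
\[
V_\omega(\tilde T)\le\lambda(\tilde T)=\lambda(T)\lambda'(T)\lambda''(T)\le\ark(T)^3 .
\]
For the first inequality, note that the three points agree on $\tilde T$. Apply each of them to a degeneration $\tilde T^{\bt N}\trianglerighteq\bigoplus_i\MM{a_i,b_i,c_i}$, average, and use the inequality of arithmetic and geometric means in each summand.
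\end{rem}

We now describe the block structures that we consider.

\begin{defi}
A \emph{triangle blocking} of $T$ consists of finite sets $I,J,K$ and decompositions
\[
U=\bigoplus_{i,j}U_{ij},\qquad V=\bigoplus_{j,k}V_{jk},\qquad W=\bigoplus_{k,i}W_{ki}
\]
such that $T=\sum_{(i,j,k)\in\Phi}T_{ijk}$ with $0\ne T_{ijk}\in U_{ij}\ot V_{jk}\ot W_{ki}$.
\begin{itemize}
\item The nonempty set $\Phi\subseteq I\times J\times K$ is the \emph{support} of the blocking.
\item The \emph{degrees} $d_1,d_2,d_3$ are the largest numbers of elements of $\Phi$ with a given pair $(i,j)$, $(j,k)$, $(k,i)$, respectively.
\end{itemize}
\end{defi}

No compatibility between the blocks is required. In particular, two isomorphic blocks may use a shared space $U_{ij}$ through unrelated bases. The next theorem says that such a mismatch never costs anything.

\begin{thm}\label{thm:degrees}
Let $T$ have a triangle blocking with support $\Phi$ and degrees $d_1,d_2,d_3$. Then every spectral point $\lambda$ satisfies
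\[
\lambda(T)\ \ge\ d_1^{\,p_1-1}d_2^{\,p_2-1}d_3^{\,p_3-1}\sum_{(i,j,k)\in\Phi}\lambda(T_{ijk}).
\]
Equivalently, $\langle d_1d_2d_3\rangle\bt T\gtrsim\MM{d_2,d_3,d_1}\bt\bigoplus_\Phi T_{ijk}$.
\end{thm}

For a probability distribution $P$ on $\Phi$, let $P_1,P_2,P_3$ be its marginals on $I\times J$, $J\times K$, $K\times I$. We write $H$ for the entropy and put
\[
\Delta(P)=3H(P)-H(P_1)-H(P_2)-H(P_3)\ \ge\ 0 .
\]

\begin{thm}[Laser method for triangle blockings]\label{thm:laser}
Let $T$ have a triangle blocking with support $\Phi$. Let $P$ be a distribution on $\Phi$ whose entropy is maximal among those with marginals $P_1,P_2,P_3$. Then
\begin{equation}\label{eq:laser}
3\log\ark(T)\ge\sum_{\nu=1}^3H(P_\nu)+(\omega-2)\Delta(P)+\sum_{\Phi}P(i,j,k)\log V_\omega\big(\widetilde{T_{ijk}}\big).
\end{equation}
\end{thm}

Both theorems are proved in Appendix~\ref{sec:appendix}. Without the term $(\omega-2)\Delta(P)$, the right hand side of \eqref{eq:laser} is the usual estimate of the laser method, in the form given in \cite{HJMS}. The assumption on $P$ is automatic for the reconstructible supports considered there. We have $\Delta(P)=0$ only when the blocks of positive probability already form a direct sum.

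\begin{ex}
Strassen's tensor $\sum_{l=1}^n(u_0\ot v_l\ot w_l+u_l\ot v_0\ot w_l)$ has border rank $n+1$. It has a triangle blocking with $|I|=|K|=1$ and $|J|=2$, and both blocks symmetrize to $\MM{n,n,n}$. For the uniform distribution, $\Delta(P)=\log 2$. So \eqref{eq:laser} gives $(2n)^\omega\le(n+1)^3$ in place of the classical $4n^\omega\le(n+1)^3$. For $n=3$ this recovers the bound $\omega<2.3212$ obtained from this tensor in \cite{AvdBZ}.
\end{ex}

\section{Tensors from weighted triangles}

In this section all blocks are scalars. For a nonempty set $\Phi\subseteq I\times J\times K$, a \emph{weighting} of $\Phi$ is a tensor
\[
\sum_{(i,j,k)\in\Phi}t_{ijk}\,e_{ij}\ot e_{jk}\ot e_{ki},\qquad t_{ijk}\in\CC\setminus\{0\}.
\]
The \emph{support rank} of $\MM{a,b,c}$ is the least rank of a weighting of $[a]\times[b]\times[c]$. The exponent $\omega_s$ is defined as $\omega$ is, with support rank in place of rank \cite{CU}.

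\begin{thm}\label{thm:support}
Every weighting $T$ of $[a]\times[b]\times[c]$ satisfies $T\gtrsim\MM{a,b,c}$. In particular, every weighting of $[n]^3$ has border rank at least $n^\omega$, and $\omega_s=\omega$.
\end{thm}

\begin{proof}
The coordinates give a triangle blocking with degrees $(c,a,b)$ and with $abc$ blocks, each isomorphic to $\langle1\rangle$. By Theorem~\ref{thm:degrees}, every spectral point satisfies
\[
\lambda(T)\ge c^{p_1}a^{p_2}b^{p_3}=\lambda(\MM{a,b,c}).
\]
Theorem~\ref{thm:spectrum} gives $T\gtrsim\MM{a,b,c}$, and $\brk(T)\ge n^\omega$ when $a=b=c=n$. Thus $\omega_s\ge\omega$. The opposite inequality is trivial.
\end{proof}

The same conclusion holds for all rectangular exponents. Moreover, any bound on $\omega_s$ obtained from a coherent configuration as in \cite{CU} is a bound on $\omega$.

\begin{rem}
Theorem~\ref{thm:support} can also be read off from \cite[Corollary 3.2]{OAI}: for fixed $k$, the weights can be absorbed into the first factor. We have not seen this consequence stated. The dependence on the degrees in Theorem~\ref{thm:degrees} matters for partial supports, to which we now turn.
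\end{rem}

\begin{thm}\label{thm:partial}
Let $T$ be a weighting of a set $\Phi$ with degrees $d_1,d_2,d_3$. Then
\[
\ark(T)\ge|\Phi|\,(d_1d_2d_3)^{\omega/3-1}\qquad\text{and}\qquad\ark(T)\ge|\Phi|^{\omega/3}.
\]
\end{thm}

\begin{proof}
For the first bound, multiply the inequalities of Theorem~\ref{thm:degrees} for the three points of Remark~\ref{rem:cyclic}. For the second, apply Theorem~\ref{thm:laser} to the uniform distribution $P$. Shearer's inequality $\sum_\nu H(P_\nu)\ge2H(P)$ gives
\[
3\log\ark(T)\ge(3-\omega)\sum_\nu H(P_\nu)+3(\omega-2)H(P)\ge\omega\log|\Phi|.\qedhere
\]
\end{proof}

When all weights are $1$, the second bound is Sch\"onhage's theorem on partial matrix multiplication \cite{Sch}. The first bound can be stronger, even for these weights. If $\Phi\subseteq[n]^3$ has density $\rho$ and degrees $\rho n$, it gives $\rho^{\omega-2}n^\omega$ rather than $\rho^{\omega/3}n^\omega$.

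\begin{cor}
Let $T$ be a random weighting of a random subset of $[n]^3$ that contains each triple with probability at least $\rho$. Then the expected border rank of $T$ is at least $\rho\, n^\omega$.
\end{cor}

\begin{proof}
The degrees are at most $n$, so $\brk(T)\ge|\Phi|\,n^{\omega-3}$. This also holds if $\Phi$ is empty. Now take expectations.
\end{proof}

Thus the probabilistic support rank of \cite{KK} also has exponent $\omega$.

\section{Tensors from points in general position}

A finite set of points $a_s\in U$ with multiplicities $r_s$ defines the tensor $\sum_sa_s\ot\mathrm{Id}_{r_s}$, where the identity matrices are placed along the diagonal. It has minimal border rank $\sum_sr_s$. Every rank decomposition of a tensor arises from a tensor of this form by linear maps on the second and third factors. In this section we show that points in general position cannot give a fast algorithm in this way. We allow small subspaces in place of points.

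\begin{defi}
Let $\cX=\{U_1,\dots,U_K\}$ be a family of subspaces of a Hermitian space $U$.
\begin{itemize}
\item We denote by $\brk_\cX(T)$ the least $r$ such that $T$ is a limit of tensors $\sum_{l=1}^ra_l\ot b_l\ot c_l$ with all $a_l\in U_1\cup\dots\cup U_K$. It is infinite if there is no such $r$.
\item We say $\cX$ is \emph{$\mu$-incoherent} if $|\langle a,a'\rangle|\le\mu\|a\|\|a'\|$ for all $a\in U_s$, $a'\in U_t$ with $s\ne t$.
\end{itemize}
\end{defi}

The three factors of $\MM{n,n,p}$ carry the Hermitian structures in which the standard bases are orthonormal.

\begin{thm}\label{thm:cubic}
Let $\mu>0$, and let $\cX$ be a $\mu$-incoherent family of subspaces of $\CC^{n\times n}$, each of dimension at most $k$. Then
\[
\brk_\cX(\MM{n,n,p})\ \ge\ \min\Big\{\frac{np}{16\mu},\ \frac{n^2p}{4k}\Big\}.
\]
\end{thm}

Forster's transform \cite{For} would spread the vectors $b_l$ evenly over $V$, but it could distort the target tensor beyond control. We use a variant that only contracts, and only in few directions.

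\begin{lemma}\label{lem:scaling}
Let $V$ be a Hermitian space, let $\beta_s\colon\CC^{r_s}\to V$ be finitely many linear maps, and put $r=\sum_sr_s$. For all $D,\epsilon>0$ there are a Hermitian operator $0<g\le1$ on $V$ and orthogonal projections $P_s$ of rank at most $r_s$ such that
\[
\rk(1-g)\le r/D,\qquad\sum_sP_s\le2D,\qquad\|(1-P_s)g\beta_s\|\le\sqrt\epsilon ,
\]
where the last norm is the operator norm.
\end{lemma}

\begin{proof}
On Hermitian operators $0<Q\le1$ consider
\[
f(Q)=\sum_s\log\det(\epsilon+\beta_s^*Q\beta_s)-D\log\det Q .
\]
The sum is at least $r\log\epsilon$, and the last term tends to $+\infty$ as $Q$ approaches a singular operator. So $f$ has a minimizer $Q$. Put
\[
g=Q^{1/2},\qquad\gamma_s=g\beta_s,\qquad F=\sum_s\gamma_s(\epsilon+\gamma_s^*\gamma_s)^{-1}\gamma_s^* .
\]
The nonzero eigenvalues of the $s$-th summand of $F$ are $\sigma^2/(\epsilon+\sigma^2)$, where $\sigma$ runs over the nonzero singular values of $\gamma_s$. Hence $\tr F\le r$.

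For Hermitian $X$, the derivative of $f(g(1+tX)g)$ at $t=0$ is $\tr\big(X(F-D)\big)$. It is nonnegative whenever $g(1+tX)g\le1$ for small $t>0$. This holds for all $X\le0$, so $F\le D$. It also holds for the orthogonal projection $X$ onto the image of $1-Q$. Therefore
\[
D\rk(1-g)=D\tr X\le\tr(XF)\le r .
\]
Let $P_s$ be the spectral projection of $\gamma_s\gamma_s^*$ for the interval $[\epsilon,\infty)$. Then $\|(1-P_s)\gamma_s\|\le\sqrt\epsilon$, and the $s$-th summand of $F$ is at least $P_s/2$. Thus $\sum_sP_s\le2F\le2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Write $M=\MM{n,n,p}$, so that $\|M\|^2=n^2p$. Let $r=\brk_\cX(M)$ and assume $r\le np/(16\mu)$. We must show that $r\ge n^2p/(4k)$.

Fix $\eta>0$ and a tensor $T=\sum_{l=1}^ra_l\ot b_l\ot c_l$ as in the definition, with $\|T-M\|\le\eta$. Assign each $l$ to one $s$ with $a_l\in U_s$. This gives $T=\sum_sT_s$, where
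\[
T_s=(1\ot\beta_s\ot\beta'_s)R_s,\qquad R_s\in U_s\ot\CC^{r_s}\ot\CC^{r_s},\qquad\sum_sr_s=r .
\]
Apply Lemma~\ref{lem:scaling} with $D=1/(4\mu)$ to the maps $\beta_s$, obtaining $g$ and $P_s$, and to the maps $\beta'_s$, obtaining $h$ and $Q_s$. We regard all these operators as acting on $U\ot V\ot W$. Put
\[
G=1\ot g\ot h,\qquad S_s=P_sQ_sGT_s,\qquad S=\sum_sS_s .
\]
We have $\|GT_s-S_s\|\le\sqrt\epsilon\,(\|\beta_s\|+\|\beta'_s\|)\|R_s\|$. The decomposition is fixed, so we may choose $\epsilon$ such that these errors add up to at most $\eta$. Since $G$ is a contraction,
\begin{equation}\label{eq:close}
\|S-GM\|\le2\eta .
\end{equation}

We first show that the tensors $S_s$ do not cancel. Let $s\ne t$. The projections $P_t$ and $Q_s$ act on different factors, and they fix $S_t$ and $S_s$, respectively. Hence $\langle S_s,S_t\rangle=\langle P_tS_s,Q_sS_t\rangle$. The two tensors on the right lie in $U_s\ot V\ot W$ and $U_t\ot V\ot W$, so by incoherence
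\[
|\langle S_s,S_t\rangle|\le\mu\,\|P_tS_s\|\,\|Q_sS_t\| .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:scaling} give
\[
\sum_{s\ne t}|\langle S_s,S_t\rangle|\le\mu\Big(\sum_{s,t}\|P_tS_s\|^2\Big)^{1/2}\Big(\sum_{s,t}\|Q_sS_t\|^2\Big)^{1/2}\le2D\mu\sum_s\|S_s\|^2 .
\]
As $2D\mu=1/2$, we conclude that
\begin{equation}\label{eq:nocancel}
\sum_s\|S_s\|^2\le2\|S\|^2 .
\end{equation}

Next we bound the correlation of $S$ with $M$. Contracting $M$ with a unit vector of $U$ gives, up to reordering the bases, a matrix $A\ot\mathrm{Id}_p$ where $A$ has Frobenius norm $1$. Its operator norm is at most $1$. Let $\Pi_s$ be the orthogonal projection onto $U_s$. Summing over an orthonormal basis of $U_s$, we get $\|\Pi_sP_sM\|^2\le kr_s$. Since $S_s=\Pi_sP_sS_s$, it follows from \eqref{eq:nocancel} that
\begin{equation}\label{eq:upper}
|\langle M,S\rangle|\le\sum_s\sqrt{kr_s}\,\|S_s\|\le\sqrt{2kr}\,\|S\| .
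\end{equation}

Finally we show that much of $M$ survives the rescaling. Put $x=\langle M,GM\rangle$. Since $0\le G\le1$, we have $\|GM\|^2\le x\le n^2p$. An operator $X$ acting only on $V$, or only on $W$, satisfies $\langle M,XM\rangle=n\tr X$. Also $G\ge1-(1-g)-(1-h)$, because $(1-g)\ot(1-h)\ge0$. Therefore
\[
x\ge n^2p-n\tr(1-g)-n\tr(1-h)\ge n^2p-\frac{2nr}{D}\ge\frac{n^2p}{2}.
\]
By \eqref{eq:close} and \eqref{eq:upper},
\[
x-2\eta\|M\|\le\sqrt{2kr}\,(\sqrt x+2\eta).
\]
The number $x$ depends on $\eta$, but stays in $[n^2p/2,\,n^2p]$. Letting $\eta\to0$ gives $2kr\ge n^2p/2$.
\end{proof}

\begin{ex}\label{ex:mub}
Let $n$ be a prime power. Then $\CC^{n^2}$ has $n^2+1$ mutually unbiased bases, one of which is the standard basis \cite{WF}. The $n^4+n^2$ lines spanned by their vectors form a $(1/n)$-incoherent family $\cX$. Hence
\[
n^3/16\le\brk_\cX(\MM{n,n,n})\le n^3 ,
\]
and Theorem~\ref{thm:cubic} is sharp up to the constant.
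\end{ex}

Although the proof is analytic, it has a purely algebraic consequence.

\begin{cor}\label{cor:general}
Let $n,K\ge2$, and let $\cX$ consist of the lines spanned by $K$ matrices in $\CC^{n\times n}$ whose $Kn^2$ entries are algebraically independent over $\QQ$. Then
\[
\brk_\cX(\MM{n,n,p})\ge\frac{n^2p}{32\sqrt{\log K}} .
\]
\end{cor}

\begin{proof}
Two independent random unit vectors in $\CC^{n^2}$ satisfy $|\langle a,a'\rangle|^2>\tau$ with probability at most $e^{-\tau(n^2-1)}$. Take $\tau=2\log K/(n^2-1)$. By the union bound, $K$ independent complex Gaussian matrices span a $\mu$-incoherent family of lines with probability at least $1/2$, where $\mu=2\sqrt{\log K}/n\ge\sqrt\tau$. Their entries are almost surely algebraically independent. Fix a tuple with both properties. Some field automorphism of $\CC$ takes the given tuple to this one.

The tensors with a decomposition of length $r$ as in the definition of $\brk_\cX$ form a constructible set, so its Euclidean and Zariski closures agree. Since $\MM{n,n,p}$ is defined over $\QQ$, the automorphism does not change $\brk_\cX(\MM{n,n,p})$. Now apply Theorem~\ref{thm:cubic} with $k=1$.
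\end{proof}

\begin{rem}
Theorem~\ref{thm:cubic} also constrains arbitrary algorithms. A rank decomposition of $\MM{n,n,n}$ with $r<n^3/4$ terms must contain two non-proportional first factors whose normalized inner product has modulus at least $n^2/(16r)$.

It does not imply $\omega>2$, and the obstacle is \eqref{eq:nocancel}. Let $\zeta$ be a primitive root of unity of order $3m$, and put $a_l=(1,\zeta^l,\dots,\zeta^{(m-1)l})\in\CC^m$. These vectors are evenly spread, and yet $\sum_{l=1}^{3m}\zeta^l\,a_l\ot a_l\ot a_l=0$. We do not know how to control the tensors that appear when such a relation is perturbed.
\end{rem}

\section{Tensors from highest weight vectors}

In \cite{HJMS} the laser method is applied to the concise cubic
\[
T_{HW,m}=6a_1a_2b_0+3a_1^2b_1+3a_2^2b_2+6\sum_{j=1}^m(a_1x_jy_j+a_2x_jz_j),
\]
which comes from a highest weight vector in $S^3(\mathfrak{gl}_{m+3})$. It is shown there that its border rank is $3m+5$, and that its border Waring rank is $3m+5$ for $m=0,1$. We deduce the conjectured general case from the case $m=0$.

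\begin{prop}
For all $m\ge0$, the border Waring rank of $T_{HW,m}$ is $3m+5$.
\end{prop}

\begin{proof}
The lower bound follows from conciseness. Let $L$ be the space of cubics in the ideal $(a_1,a_2)^2$. Every element of $L$ is obtained from $T_{HW,0}$ by substituting linear forms for $b_0,b_1,b_2$, so it has border Waring rank at most $5$. Put
\[
Q_{j,t}=(a_1+tx_j+t^2y_j)^3+(a_2+tx_j+t^2z_j)^3-2\Big(\frac{a_1+a_2}{2}+tx_j\Big)^3 .
\]
Modulo $L$, the terms containing $t^2x_j^2$ and $t^3x_j^3$ cancel, and $Q_{j,t}\equiv6t^3(a_1x_jy_j+a_2x_jz_j)+O(t^4)$. Hence there are $G_t\in L$ with
\[
T_{HW,m}=\lim_{t\to0}\Big(G_t+t^{-3}\sum_{j=1}^mQ_{j,t}\Big).
\]
For each $t\ne0$, the cubic in parentheses has border Waring rank at most $5+3m$. This condition is closed.
\end{proof}

\appendix
\section{Proof of Theorems~\ref{thm:degrees} and~\ref{thm:laser}}\label{sec:appendix}

The degeneration in the following lemma is that of \cite[Proposition 3.1]{OAI}, in the form given in \cite{Uzn}. We apply it to the colours of the labels rather than to the labels themselves.

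\begin{lemma}\label{lem:separation}
Let $U=\bigoplus_{x\in X}U_x$, $V=\bigoplus_{y\in Y}V_y$ and $W=\bigoplus_{y\in Y}W_y$. Let $E\subseteq X\times Y$, and let
\[
S=\sum_{(x,y)\in E}S_{xy},\qquad S_{xy}\in U_x\ot V_y\ot W_y .
\]
Given $\phi\colon Y\to[m]$, call $(x,y)\in E$ \emph{isolated} if no other $(x,y')\in E$ has $\phi(y')=\phi(y)$. Let $S'_y$ be the sum of the $S_{xy}$ over all $x$ such that $(x,y)$ is isolated. Then
\[
\langle2m\rangle\bt S\ \trianglerighteq\ \MM{1,1,m}\bt\bigoplus_{y\in Y}S'_y .
\]
In particular, $\lambda(S)\ge\frac12m^{p_1-1}\sum_y\lambda(S'_y)$ for every spectral point $\lambda$.
\end{lemma}

\begin{proof}
By the Fourier transform, $\langle2m\rangle$ is isomorphic to $\sum_{a,b\in\ZZ/2m}e_a\ot e_b\ot e_{a+b}$. In its Kronecker product with $S$, keep only the subspaces
\[
e_a\ot U,\qquad e_b\ot V_y,\qquad e_{\phi(y)+c}\ot W_y\qquad(a,b,c\in[m],\ y\in Y).
\]
The remaining terms satisfy $a+b\equiv\phi(y)+c$ modulo $2m$. Both sides lie between $2$ and $2m$, so they are equal.

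Give these subspaces the weights $a^2$, $2\phi(y)b-\phi(y)^2$ and $-2\phi(y)c$, respectively. A remaining term has total weight
\[
a^2+2\phi(y)(b-c)-\phi(y)^2=(a-\phi(y))^2\ge0 .
\]
So the tensor degenerates to its part of weight zero, in which $a=\phi(y)$ and $b=c$. This part is
\[
\MM{1,1,m}\bt\bigoplus_{a\in[m]}\ \sum_{(x,y)\in E,\ \phi(y)=a}S_{xy}.
\]
Each summand has its own copy of $U$. In the $a$-th copy, remove $U_x$ whenever $x$ has more than one neighbour of colour $a$ in $E$. Exactly the isolated pairs remain, and blocks with different $y$ now share no factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Fix $\lambda$, and choose independent uniformly random maps
\[
\phi_1\colon K\to[2d_1],\qquad\phi_2\colon I\to[2d_2],\qquad\phi_3\colon J\to[2d_3].
\]
Call $(i,j,k)\in\Phi$ \emph{good} if the following hold:
\begin{enumerate}
\item no other $(i,j,k')\in\Phi$ has $\phi_1(k')=\phi_1(k)$;
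\item no other $(i',j,k)\in\Phi$ has $\phi_2(i')=\phi_2(i)$;
\item no other $(i,j',k)\in\Phi$ has $\phi_3(j')=\phi_3(j)$.
\end{enumerate}
These events are independent, and each has probability at least $1/2$. So we may fix the maps in such a way that
\[
\sum_{\text{good}}\lambda(T_{ijk})\ge\frac18\sum_\Phi\lambda(T_{ijk}).
\]

We apply Lemma~\ref{lem:separation} three times. First apply it to $T$, with $x=(i,j)$, $y=k$ and the colouring $\phi_1$. For each $k$ we obtain a tensor $T_k$, the sum of the blocks with third index $k$ that satisfy (1).

Next apply it to each $T_k$, with $V$ as the shared factor, $x=j$, $y=i$ and the colouring $\phi_2$. This is possible because the decompositions of $U$ and $W$ both record $i$. For each pair $(k,i)$ we obtain a sum $T_{ki}$ of blocks with these indices, which includes all those satisfying (1) and (2).

Finally apply it to each $T_{ki}$, with $W$ as the shared factor, a single value of $x$, $y=j$ and the colouring $\phi_3$. The resulting nonzero tensors are single blocks, and every good block is among them. Combining the three inequalities gives
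\[
\lambda(T)\ge\prod_{\nu=1}^3\frac{(2d_\nu)^{p_\nu-1}}{2}\sum_{\text{good}}\lambda(T_{ijk})\ge\frac1{512}\prod_{\nu=1}^3d_\nu^{\,p_\nu-1}\sum_\Phi\lambda(T_{ijk}).
\]

The tensor $T^{\bt N}$ has a triangle blocking with support $\Phi^N$ and degrees $d_\nu^N$, whose blocks are Kronecker products of blocks of $T$. Apply the last inequality to $T^{\bt N}$, take $N$-th roots and let $N\to\infty$. This removes the constant. The second formulation follows from Theorem~\ref{thm:spectrum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laser}]
Choose distributions $P^{(N)}\to P$ on $\Phi$ with values in $\frac1N\ZZ$. The summands of the three factors of $T^{\bt N}$ are indexed by words in $I\times J$, $J\times K$ and $K\times I$. Keep those words whose letter frequencies are the corresponding marginals of $P^{(N)}$. We obtain a restriction $T_N$ of $T^{\bt N}$ with a triangle blocking. Its support consists of the words in $\Phi$ whose frequency distribution $Q$ has the same three marginals as $P^{(N)}$.

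By compactness and the maximality of $H(P)$, all these $Q$ satisfy $H(Q)\le H(P)+o(1)$. There are polynomially many of them. A word in $I\times J$ with frequencies $Q_1$ extends to at most $e^{N(H(Q)-H(Q_1))}$ words with frequencies $Q$, and similarly for the other two factors. Hence the $\nu$-th degree of $T_N$ is at most $e^{N(H(P)-H(P_\nu))+o(N)}$.

On the other hand, there are $e^{NH(P)+o(N)}$ words with frequencies $P^{(N)}$. A spectral point $\lambda$ takes the value $\prod_\Phi\lambda(T_{ijk})^{NP^{(N)}(i,j,k)}$ on each of the corresponding blocks. Apply Theorem~\ref{thm:degrees} to $T_N$, use $p_\nu\le1$, and let $N\to\infty$:
\[
\log\lambda(T)\ge H(P)-\sum_{\nu=1}^3(1-p_\nu)\big(H(P)-H(P_\nu)\big)+\sum_\Phi P(i,j,k)\log\lambda(T_{ijk}).
\]
Add these inequalities for the three spectral points of Remark~\ref{rem:cyclic}. For each $\nu$, the three coefficients $1-p_\nu$ add up to $3-\omega$. By the same remark,
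\[
3\log\ark(T)\ge3H(P)-(3-\omega)\Delta(P)+\sum_\Phi P(i,j,k)\log V_\omega\big(\widetilde{T_{ijk}}\big).
\]
Since $3H(P)=\sum_\nu H(P_\nu)+\Delta(P)$, this is \eqref{eq:laser}.
\end{proof}

\end{document}
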